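# A short proof of the Guan–Wang theorem on the σₖ conformal flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Wang proved long-time existence and subsequential convergence of the logarithmic $\sigma_k$ flow on closed locally conformally flat manifolds. We give a short proof. Comparison with one fixed inversion bounds the gradient. A single computation then bounds $\sigma_k$ from above and below, using only the $C^0$ estimate. After that, the Hessian estimate needs no further algebra of symmetric functions. All three estimates use only the weak maximum principle.

## 1. Introduction

Let $(M,g_0)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge3$, and let $1\le k\le n$. Set
$$S_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}\,g\Big),\qquad \sigma_k(g)=\sigma_k(g^{-1}S_g),$$
where $\sigma_k$ is the $k$th elementary symmetric function of the eigenvalues. Let $\Gamma$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. Call $g$ *admissible* if $g^{-1}S_g\in\Gamma$ everywhere. The Guan–Wang flow is
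$$\partial_tg=-(h-\bar h)\,g,\qquad g(0)=g_0,\tag{1}$$
where $h=\log\sigma_k(g)$ and $\bar h=\log r_k(g)$ is the mean of $h$ with respect to $dV_g$.

**Theorem.** *Suppose $g_0$ is admissible and locally conformally flat.*

1. *The flow (1) has a smooth admissible solution for all $t\ge0$. It satisfies $C^{-1}\le\sigma_k(g(t))\le C$, and $\|g(t)\|_{C^m}\le C_m$ for every $m$.*
2. *There is $\beta>0$ such that $\sigma_k(g(t))\to\beta$ in $L^2$, and in fact in $C^\infty$, as $t\to\infty$.*
3. *Every sequence $t_j\to\infty$ has a subsequence along which $g(t_j)$ converges in $C^\infty$ to an admissible metric $g_\infty\in[g_0]$ with $\sigma_k(g_\infty)=\beta$.*

*Norms are taken with respect to $g_0$, and $C,C_m,\beta$ depend only on $g_0,k,n$ (and $m$).*

This contains Theorem 1 of [GW1]. That theorem asserts long-time existence and the $C^2$ bound, and, for $k\ne n/2$, part 2 in $L^2$ and part 3 in $C^{1,\alpha}$.

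### Previous proofs

The proof in [GW1] takes its gradient estimate from Ye's moving-plane argument [Y]. It next bounds the Hessian, using identities and Newton–Maclaurin inequalities for $\sigma_{k-1},\sigma_k,\sigma_{k+1}$. Its lower bound for $\sigma_k$ decays in time. To show $\beta>0$, it therefore solves a nonlinear eigenvalue problem and studies $C^{1,1}$ limits.

The journal version [GW2] and its sequel [GW3] contain the simplest proofs I know. They keep the first two steps and then prove a time-independent lower bound for $\sigma_k$. They obtain smooth convergence of the whole flow, with $k=n/2$ treated through the functional of Brendle and Viaclovsky [BV]. Uniqueness of the limit is not part of the theorem in [GW1], and we do not address it. Recent work on related flows [GWW] still quotes Ye's argument, then bounds the Hessian, and then proves uniform parabolicity.

Existence of $g_\infty$ was also proved by elliptic methods [LL] and by a different flow [STW]. Those proofs do not give the statements about (1).

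### What is new

The conclusions of the Theorem are thus known. The proof is simplified in two ways.

- **The gradient estimate is proved in full by one comparison (§3).** We work on $S^n$ and compare $g(t)$ with its pullback by an inversion in a small sphere that never moves. There is no expansion at infinity, continuity argument, strong maximum principle or Hopf lemma, and spherical quotients are not a separate case. The boundary behaviour of the conformal factor, which [GW1] quotes, is proved in a few lines.
- **The speed is bounded on both sides before the Hessian (§4).** One computation gives both bounds from the $C^0$ estimate. The upper bound removes the Newton–Maclaurin argument from the Hessian estimate (§5), which now also covers $k=1$. The lower bound makes the eigenvalue problem and weak solutions unnecessary.

Several ideas are borrowed. Using the developing map together with reflections goes back to Schoen [S] and Ye [Y]. Preserving a fixed reflection inequality along a flow is the method of Chow and Gulliver [CG]. Small spheres are used for elliptic gradient bounds in [LL, LN]. The exponential barrier in §4 comes from Guan and Wang's lower bound [GW2, GW3], and bounding a speed from above by $C^0$ data is in the spirit of Tso [T]. The test function in §5 is of a standard type; compare [Ch, STW]. The monotonicity formulas in §6 are from [V, GW1, BV].

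## 2. Notation and quoted results

Derivatives, norms and orthonormal frames refer to $g_0$ unless stated otherwise. Repeated indices are summed. Write $g=e^{-2u}g_0$, $S_0=S_{g_0}$ and $F=\log\sigma_k$. Then
$$W=W[u]:=S_g=\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+S_0,\tag{2}$$
and (1) becomes
$$2u_t=h-\bar h,\qquad h=F(W)+2ku,\qquad u(\cdot,0)=0.\tag{3}$$
The volume $V$ is constant, since $V'=-n\int u_t\,dV_g=0$.

We quote three general results. All three are also used in [GW1].

**(A) Concavity** [G, CNS]. *The set $\Gamma$ is an open convex cone containing $\mathrm{Id}$. The function $\sigma_k^{1/k}$ is concave on $\Gamma$ and vanishes on $\partial\Gamma$. The matrix $F^{ij}=\partial F/\partial A_{ij}$ is positive definite on $\Gamma$.*

In particular, $F$ is concave and increasing on $\Gamma$. The function $\sigma_k^{1/k}$ is homogeneous of degree one and lies below its tangent planes, so
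$$F^{ij}(A)A_{ij}=k,\qquad F^{ij}(A)B_{ij}\ge k\Big(\frac{\sigma_k(B)}{\sigma_k(A)}\Big)^{1/k}\qquad(A,B\in\Gamma).\tag{4}$$

**(B) Injectivity of the developing map** ([SY, Theorem 4.5]; see also [LUY, CL]). *The universal cover of a closed, connected, locally conformally flat $n$-manifold of positive scalar curvature, $n\ge3$, is conformally diffeomorphic to an open subset of $S^n$.*

**(C) Standard parabolic theory** [K, L]. We use short-time existence, and the interior Evans–Krylov and Schauder estimates for concave uniformly parabolic equations. We need them only for the local equation
$$2w_t=F(W[w])+2kw.\tag{5}$$

*Smooth admissible initial data give a unique smooth admissible solution for a short time. Suppose a smooth solution on $M\times[a,a+\tau]$ has $\|w(t)\|_{C^2}\le N$ and $W[w]$ in a compact set $\mathcal K\subset\Gamma$. Then $\|w(a+\tau)\|_{C^m}\le C(m,\tau,N,\mathcal K,g_0,k)$ for every $m$.*

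Solutions of (3) and (5) differ by a function of time. If $u$ solves (3) and $2b'=2kb+\bar h$, then $u+b(t)$ solves (5). Conversely, rescaling $e^{-2w}g_0$ to constant volume turns a solution of (5) with $w(\cdot,0)=0$ into a solution of (3). Hence (3) has a unique smooth admissible solution on a maximal interval $[0,T)$.

In §§3–5 we work on $[0,T']$ for an arbitrary $T'<T$. The constants $c,C>0$ depend only on $g_0,k,n$.

## 3. The gradient estimate

Since $\sigma_1(g_0)>0$, (B) identifies the universal cover of $M$ with an open set $\Omega\subset S^n\subset\mathbb R^{n+1}$. Distances $|x-y|$ are those of $\mathbb R^{n+1}$. By Liouville's theorem each deck transformation $\gamma$ is a Möbius map. Writing $|\gamma'|$ for its stretch factor, we have the usual identity
$$|\gamma x-\gamma y|^2=|\gamma'(x)|\,|\gamma'(y)|\,|x-y|^2.\tag{6}$$

Lift the flow to $\Omega$ and write $g=v^{-2}g_{S^n}$, so that $v=v_0e^u$. Invariance of $g_0$ means $v_0(\gamma x)=|\gamma'(x)|\,v_0(x)$. Set $v=v_0=0$ outside $\Omega$.

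Fix a compact set $K\subset\Omega$ whose translates cover $\Omega$. Fix $\delta>0$ such that the closed $\delta$-neighbourhood $K'$ of $K$ in $S^n$ lies in $\Omega$.

**Lemma 1.** *The function $v$ is continuous on $S^n\times[0,T']$.*

*Proof.* Take a small ball $U\Subset\Omega$ whose translates are pairwise disjoint. For all but finitely many $\gamma$, the set $\gamma^{-1}U$ misses $K'$. For these $\gamma$, (6) gives
$$|\gamma'(x)|\,|\gamma'(y)|\le4\delta^{-2}\qquad(x\in K,\ y\in\gamma^{-1}U).$$
Raise this to the power $n$ and integrate in $y$ with respect to spherical measure:
$$\sup_K|\gamma'|^n\,\operatorname{vol}(U)\le(4\delta^{-2})^n\operatorname{vol}(\gamma^{-1}U).$$
The right side is summable over $\gamma$, by disjointness. So for each $\varepsilon>0$ we have $v_0<\varepsilon$ on all but finitely many of the sets $\gamma K$. Thus $v_0\to0$ at $\partial\Omega$. The lemma follows because $u$ is bounded on the compact set $M\times[0,T']$. ∎

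**Lemma 2.** $|u|+|du|\le C$.

*Proof.* The function $v_0$ is bounded on $S^n$, and is smooth and positive near $K'$. Hence there is $\rho\in(0,\delta/2]$, depending only on $g_0$, such that
$$v_0(y)\le v_0(x)\Big(1+\frac{|x-y|}\rho\Big)\qquad(x\in K',\ y\in S^n).\tag{7}$$

Fix $p\in K$ and a unit vector $e\perp p$. Put
$$q=p+\rho e,\qquad I(x)=q+\rho^2\frac{x-q}{|x-q|^2},\qquad B=\{x\in S^n:|x-q|\le\rho\}\subset K'.$$
Since $|q|^2=1+\rho^2$, the sphere of inversion is orthogonal to $S^n$. So $I$ is a Möbius map of $S^n$. It fixes $\partial B$ pointwise, and $|I'(x)|=\rho^2/|x-q|^2$. Define
$$z(x,t)=\log\frac{v(Ix,t)}{|I'(x)|\,v(x,t)}\qquad\text{on }B\times[0,T'].$$
By Lemma 1, $z$ is continuous with values in $[-\infty,\infty)$. It vanishes on $\partial B$. Wherever $Ix\in\Omega$, it is smooth and $I^*g=e^{-2z}g$.

*Initially $z\le0$.* For $x\in B$ and $r=|x-q|\le\rho$, we have $|Ix-x|=\rho^2/r-r$. Therefore
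$$|I'(x)|=1+\frac{|Ix-x|}{r}\ge1+\frac{|Ix-x|}{\rho},$$
and (7) with $y=Ix$ gives $z(x,0)\le0$.

*The inequality $z\le0$ persists.* Otherwise $e^{-2kt}z$ has a positive maximum at some $(x,t)$. Necessarily $t>0$, $x\notin\partial B$ and $Ix\in\Omega$. At this point
$$dz=0,\qquad\nabla_g^2z\le0,\qquad z_t\ge2kz>0.$$
Formula (2) with background metric $g$ gives $S_{I^*g}=S_g+\nabla_g^2z\le S_g$ there. Both metrics are admissible and $F$ is increasing, so
$$h(Ix,t)=\log\sigma_k(I^*g)(x)\le h(x,t)+2kz.$$
The term $\bar h$ cancels when we apply (3) at the two points. Thus $2z_t=h(Ix,t)-h(x,t)\le2kz$, a contradiction.

*Conclusion.* The point $p$ lies on $\partial B$, and $e$ is the inward unit normal there. Moreover $dI_p(e)=-e$ and $\partial_e\log|I'|(p)=2/\rho$. Since $z\le0$ and $z(p,t)=0$,
$$0\ge\partial_ez(p,t)=-2\,\partial_e\log v(p,t)-2/\rho.$$
As $p$ and $e$ were arbitrary, $|d\log v|_{g_{S^n}}\le1/\rho$ on $K$. Since $u=\log v-\log v_0$ and $K$ projects onto $M$, we get $|du|\le C$. Finally, $u(\cdot,t)$ vanishes somewhere because the volume is preserved. Hence $|u|\le C$. ∎

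## 4. Two-sided bounds for the speed

**Lemma 3.** $|h|\le C$.

*Proof.* We use only the bound $|u|\le C$ from Lemma 2.

We first bound $\bar h$ from above. By (4) with $A=\mathrm{Id}$ and $B=W$,
$$h\le ke^{h/k}=ke^{2u}\sigma_k(W)^{1/k}\le C\operatorname{tr}W.$$
By admissibility and (2), $0<\operatorname{tr}W\le\Delta u+\operatorname{tr}S_0$. Therefore
$$\bar h=\frac1V\int_Mhe^{-nu}\,dV_{g_0}\le C\int_M(\Delta u+\operatorname{tr}S_0)\,dV_{g_0}\le C.\tag{8}$$

Next let $\mathcal L\phi=2\phi_t-F^{ij}(W)(\nabla_g^2\phi)_{ij}$, where
$$\nabla_g^2\phi=\nabla^2\phi+du\otimes d\phi+d\phi\otimes du-\langle du,d\phi\rangle g_0$$
is the Hessian with respect to $g$. Differentiating (2) gives $W_t=\nabla_g^2u_t$. So (3) yields
$$\mathcal Lh=2k(h-\bar h).\tag{9}$$

The function $\psi=e^{-u}$ satisfies
$$2\psi_t=\psi\,(\bar h-h),\qquad\nabla_g^2\psi=\psi\big(S_0-W+\tfrac12|du|^2g_0\big).$$
Since $g_0$ is admissible, (4) gives $F^{ij}(S_0)_{ij}\ge ce^{-h/k}$. Also $F^{ij}W_{ij}=k$. Hence
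$$\mathcal L\psi\le\psi\big(\bar h-h+k-ce^{-h/k}\big).\tag{10}$$

Fix $\varepsilon>0$, depending only on the bound for $|u|$, with $4k\varepsilon\le\psi$. For either choice of sign, (9) and (10) give
$$\mathcal L(\psi\pm\varepsilon h)\le\psi\big(\theta(\bar h-h)+k-ce^{-h/k}\big),\qquad\theta=1\mp\frac{2k\varepsilon}\psi\in\big[\tfrac12,\tfrac32\big].$$

Consider a maximum point of $\psi\pm\varepsilon h$ on $M\times[0,T']$. If $t=0$, then $|h|\le C$ there. If $t>0$, the left side above is nonnegative, and (8) gives
$$\theta h+ce^{-h/k}\le\theta\bar h+k\le C.$$
The expression $\theta h+ce^{-h/k}$ tends to $+\infty$ both as $h\to+\infty$ and as $h\to-\infty$, uniformly in $\theta$. So again $|h|\le C$ at the maximum point. Thus $\psi\pm\varepsilon h\le C$ everywhere, for both signs, which proves the lemma. ∎

Lemmas 2 and 3, together with (4) for $B=\mathrm{Id}$, give
$$c\le\sigma_k(W)\le C,\qquad\mathcal F:=\sum_iF^{ii}(W)\ge c.\tag{11}$$

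## 5. The Hessian estimate

**Lemma 4.** $|\nabla^2u|\le C$.

*Proof.* Let $\Lambda$ be the maximum of $(\nabla^2u+du\otimes du)(\xi,\xi)$ over unit tangent vectors $\xi$ and times in $[0,T']$. Since $\operatorname{tr}W>0$, we have $\Delta u\ge-C$, and hence $|\nabla^2u|\le C(1+\Lambda)$. It suffices to bound $\Lambda$. We may assume $\Lambda\ge1$, so the maximum occurs at some $(x,t)$ with $t>0$.

Choose an orthonormal frame at $x$ with $e_1=\xi$, and extend it by parallel transport along geodesics from $x$. Subscripts denote covariant derivatives. The function $G=u_{11}+u_1^2$ has a maximum at $(x,t)$. There $G_t\ge0$, $G_i=0$ and $(G_{ij})\le0$.

By the Ricci identities and Lemma 2, commuting indices costs $O(1)$ in third derivatives of $u$ and $O(\Lambda)$ in fourth derivatives. So at $(x,t)$,
$$G_i=u_{11i}+2u_1u_{1i},\qquad G_{ij}=u_{11ij}+2u_{1i}u_{1j}+2u_1u_{1ij}+O(\Lambda).$$
Put $P=\nabla_1\nabla_1+2u_1\nabla_1$. The product rule gives
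$$\begin{aligned}
P(u_{ij}+u_iu_j)&=G_{ij}+u_iG_j+u_jG_i+O(\Lambda),\\
P\big(\tfrac12|du|^2\big)&=u_lG_l+\sum_lu_{1l}^2+O(1).
\end{aligned}$$
Since $u_{11}=\Lambda+O(1)$, formula (2) now yields the matrix inequality
$$PW\le(-\Lambda^2+C\Lambda)\,\mathrm{Id}.$$

On the other hand, $G_t=Pu_t$. By (3) and the concavity of $F$,
$$0\le2G_t=Ph\le F^{ij}\,PW_{ij}+2k\,Pu\le\mathcal F\,(-\Lambda^2+C\Lambda)+C\Lambda.$$
Divide by $\mathcal F$, which is at least $c$ by (11). This gives $\Lambda\le C$. ∎

## 6. Proof of the Theorem

### Long-time existence

By Lemmas 2 and 4 and (11), $W$ stays in the set $\{A\in\Gamma:|A|\le C,\ \sigma_k(A)\ge c\}$. This is a compact subset of $\Gamma$, since $\sigma_k=0$ on $\partial\Gamma$.

Let $\tau=\min(1,T/2)$. On any interval $[a,a+\tau]\subset[0,T)$, solve $2b'=2kb+\bar h$ with $b(a)=0$. Lemma 3 gives $|b|\le C$. So (C) applies to $w=u+b$, with constants independent of $a$. Together with smoothness on $[0,\tau]$, this gives
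$$\|u(t)\|_{C^m}\le C_m\qquad(0\le t<T,\ m\ge0).\tag{12}$$

By (3), $u_t$ is also bounded in every $C^m$. If $T$ were finite, $u(t)$ would converge smoothly as $t\to T$, with admissible limit, and (C) would extend the solution. Hence $T=\infty$. With Lemma 3, this proves part 1.

### The monotonicity formula

In a $g$-orthonormal frame, the derivative of $\sigma_k$ at $S=S_g$ is the symmetric tensor
$$N^{ij}=\frac1{(k-1)!}\,\delta^{\,i\,i_2\dots i_k}_{\,j\,j_2\dots j_k}\,S_{i_2j_2}\cdots S_{i_kj_k}.$$
Local conformal flatness implies that the Cotton tensor vanishes, that is, $\nabla^g_lS_{ij}=\nabla^g_jS_{il}$. The Kronecker symbol is antisymmetric in its lower indices, so $\operatorname{div}_gN=0$.

Under a variation $\dot u=\phi$ we have $\dot S_g=\nabla_g^2\phi$. The variation of the measure $\mu(u)=\sigma_k(g)\,dV_g$ is therefore
$$\mu'(u)\phi=\big(\operatorname{div}_g(N\nabla^g\phi)+(2k-n)\sigma_k(g)\,\phi\big)\,dV_g.\tag{13}$$
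This identity does not require admissibility.

Set $E(t)=\int_M\sigma_k(g)\,dV_g$. By (13), $E'=(2k-n)D$, where
$$D=\int_Mu_t\,\sigma_k(g)\,dV_g=\frac12\int_M(h-\bar h)(e^h-e^{\bar h})\,dV_g\ge c\,\|e^h-e^{\bar h}\|_{L^2}^2.\tag{14}$$
Here we used $\int(h-\bar h)\,dV_g=0$ and Lemmas 2 and 3. Thus $E$ is monotone. By Lemma 3 it lies between two positive constants, so $E(t)/V$ has a limit $\beta>0$. If $k\ne n/2$, we also obtain
$$\int_0^\infty D\,dt<\infty.\tag{15}$$

The case $k=n/2$ is not needed for the theorem of [GW1], but (15) holds there too. Following [BV], let
$$J(t)=\int_0^1\!\int_Mu\,\mu(su)\,ds,$$
which is bounded by (12). By (13), the form $\int_M\chi\,\mu'(su)\phi$ is symmetric in $\chi$ and $\phi$. Hence
$$J'=\int_0^1\!\int_Mu_t\big(\mu(su)+s\,\mu'(su)u\big)\,ds=\int_0^1\frac{d}{ds}\Big(s\int_Mu_t\,\mu(su)\Big)\,ds=D,$$
and (15) follows.

### Convergence

By (3) and (12), $D'$ is bounded. A nonnegative integrable Lipschitz function on $[0,\infty)$ tends to zero, so $D(t)\to0$. By (14), $\sigma_k(g)-e^{\bar h}\to0$ in $L^2$. Integrating against $dV_g$ gives $E/V-e^{\bar h}\to0$. Therefore $e^{\bar h}\to\beta$, and
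$$\|\sigma_k(g(t))-\beta\|_{L^2}\to0.$$

Given $t_j\to\infty$, (12) and the Arzelà–Ascoli theorem give a subsequence along which $u(t_j)\to u_\infty$ in $C^\infty$. The metric $g_\infty=e^{-2u_\infty}g_0$ is admissible, because $W$ stays in a compact subset of $\Gamma$. It satisfies $\sigma_k(g_\infty)=\beta$ by the $L^2$ convergence. This proves part 3. Since the sequence $t_j$ was arbitrary, $\sigma_k(g(t))\to\beta$ in $C^\infty$, which completes part 2. ∎

**Remark.** The proof of part 1 uses no property of $\sigma_k$ other than smoothness, homogeneity, orthogonal invariance, (A), and positivity of the trace on $\Gamma$. So it applies unchanged to the flow with $h=\log(\sigma_k/\sigma_l)(g)$, $0\le l<k$, of [GW1, Remark 2], with the degree $k$ replaced by $k-l$.
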